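\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cost}{\mathrm{cost}}
\newcommand{\PoS}{\mathrm{PoS}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{A Parity Proof of the $H_{n/2}$ Bound on the Price of Stability of
Undirected Network Design Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a network design game, each of $n$ players connects two terminals by a path,
and the users of an edge split its cost equally. Mamageishvili, Mihal\'ak and
Montemezzani proved that on undirected graphs the price of stability is at most
$H_{n/2}+\epsilon$, for every $\epsilon>0$ and all large $n$, where $H_k$ is the
$k$-th harmonic number. Their proof is a case analysis of the topology of an
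optimal network. We give a short, self-contained proof that uses nothing about
this topology. It needs only the handshake lemma and the concavity of the
harmonic numbers.
\end{abstract}

\section{Introduction}

The network design game of Anshelevich et al.~\cite{ADKTWR} models a network
built by selfish users. Each of $n$ players selects a path between her two
terminals in a graph with edge costs, and every selected edge is paid for in
equal parts by its users. The \emph{price of stability} measures how much more
the cheapest Nash equilibrium costs than the cheapest outcome overall.

The game has a potential function~\cite{Rosenthal}, whose minimizers are
equilibria. Comparing the potential of a minimizer with that of an optimum bounds
the price of stability by $H_n=1+\frac12+\dots+\frac1n$, and on directed graphs
nothing better is true~\cite{ADKTWR}.

On undirected graphs, the best known lower bound is the constant $348/155$ of
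Bil\`o et al.~\cite{BCFM}. Disser et al.~\cite{DFKM} lowered the upper bound to
$(1-\Theta(n^{-4}))H_n$, and Mamageishvili, Mihal\'ak and
Montemezzani~\cite{MMM} lowered it to $H_{n/2}+o(1)$. A recent preprint of
Mamageishvili~\cite{M26} obtains the asymptotically much stronger bound
$O((\log\log n)^2)$, by a longer argument that uses the multicommodity flow-cut
gap, Chernoff bounds over cuts, and randomized rounding. For games with a common
target, the same preprint improves Li's bound $O(\log n/\log\log n)$~\cite{Li}
to $O(\log\log n)$.

This paper gives a simpler proof of the theorem of~\cite{MMM}. The plan is taken
from that paper, which in turn extends an argument of Bil\`o and Bove~\cite{BB}
for three players. Let $N$ be a potential minimizer and $O$ an optimum. For each
player $i$, one compares $N$ with a profile that uses only her path $N_i$ and
edges of $O$. One then takes a weighted sum of these $n$ comparisons and the
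comparison with $O$ itself. The difficulty is to build the profiles without
overloading the edges of $O$. In~\cite{MMM}, the optimum is chosen to be a
forest, and three lemmas treat a tree with an edge common to all players, a tree
without one, and a disconnected forest. In general, each pair of players is
assigned one of three candidate routes, and the loads are checked by going
through the possible positions of their four terminals.

We replace all of this by one observation: for \emph{any} players $i$ and $j$,
the symmetric difference $N_i\sd O_i\sd O_j$ connects the terminals of $j$.
The parity fact behind it is standard in the theory of
$T$-joins~\cite[Chapter~29]{Schrijver}. When $O$ is a tree with an edge common to
all players, a path inside $N_i\cup(O_i\sd O_j)$ was constructed explicitly
in~\cite{DFKM} and~\cite{MMM}. Our point is that such a path always exists, even
if $O_i$ and $O_j$ lie in different components of the optimum, and that we never
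need to know what it looks like. The optimization of coefficients in~\cite{MMM}
then reduces to two uses of concavity.

\section{Preliminaries}

A game consists of a finite undirected graph $(V,E)$ with costs $c_e\ge0$ and of
terminals $s_i,t_i$ for the players $i=1,\dots,n$. A \emph{strategy profile}
$P=(P_1,\dots,P_n)$ specifies an $s_i$-$t_i$ path $P_i$ for every $i$. We regard
paths as sets of edges and write $\sd$ for symmetric difference. The \emph{load}
$k_e(P)$ is the number of players $i$ with $e\in P_i$, and $E(P)$ is the set of
edges of positive load. Player $i$ pays $\sum_{e\in P_i}c_e/k_e(P)$, so the
players together pay $\cost(P)=\sum_{e\in E(P)}c_e$.

A \emph{social optimum} is a profile of least cost. A \emph{Nash equilibrium} is
a profile in which nobody can pay less by changing only her own path. We write
$\PoS(n)$ for the supremum, over $n$-player games with positive optimal cost, of
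the least cost of an equilibrium divided by the optimal cost.

Rosenthal's \emph{potential} is
\[
  \Phi(P)=\sum_{e\in E}c_e\,H_{k_e(P)},\qquad\text{where }H_0=0 .
\]
Since $H_k-H_{k-1}=1/k$, a player who switches paths changes $\Phi$ and her own
payment by the same amount. Hence every minimizer of $\Phi$ is a Nash
equilibrium.

As in~\cite{MMM}, harmonic numbers of real index $x\ge0$ are given by
$H_x=\int_0^1\frac{1-t^x}{1-t}\,dt$. The function $x\mapsto H_x$ is increasing
and concave, because $x\mapsto 1-t^x$ is so for each $t\in(0,1)$. We have
$H_x=\ln x+O(1)$ for $x\ge1$, and $1<H_n<n$ for integers $n\ge2$.

\section{The upper bound}

We prove the theorem of~\cite{MMM} together with an explicit bound for every
number of players.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $\lambda=\frac{1-1/H_n}{1-H_n/n}$. In every $n$-player game,
every potential minimizer $N$ and every social optimum $O$ satisfy
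\[
  \cost(N)\le(1+\lambda H_{n/2})\,\cost(O).
\]
Consequently, for every $\epsilon>0$ there is an $n(\epsilon)$ such that
$\PoS(n)\le H_{n/2}+\epsilon$ for all $n\ge n(\epsilon)$.
\end{theorem}

Fix a game and such profiles $N$ and $O$. We first define profiles
$S^1,\dots,S^n$, then bound their average potential, and finally deduce the
theorem.

\subsection{Rerouting by parity}

\begin{lemma}\label{lem:parity}
For all players $i$ and $j$, the set $N_i\cup(O_i\sd O_j)$ contains an
$s_j$-$t_j$ path.
\end{lemma}

\begin{proof}
Assume $s_j\ne t_j$, since otherwise the empty path will do. Consider the subset
$F=N_i\sd O_i\sd O_j$. Modulo~$2$, the degree of a vertex in $F$ is the sum of
its degrees in the three paths. The contributions of $N_i$ and $O_i$ cancel,
because these paths have the same ends. So the vertices of odd degree in $F$ are
exactly $s_j$ and $t_j$. Every component of $(V,F)$ has an even degree sum, and
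therefore $s_j$ and $t_j$ lie in the same component.
\end{proof}

Let $S^i_j$ be any such path, and let $S^i=(S^i_1,\dots,S^i_n)$.

\subsection{Averaging the potentials}

\begin{lemma}\label{lem:average}
We have
\[
  \Phi(N)\le\frac1n\sum_{i=1}^n\Phi(S^i)
  \le\frac{H_n}{n}\sum_{e\in E}c_e\,k_e(N)+H_{n/2}\,\cost(O).
\]
\end{lemma}

\begin{proof}
The left inequality follows from the choice of $N$. For the right one, fix an
edge $e$. Let $d_i$ be the number of players $j$ with $e\in O_i\sd O_j$, and let
$d=\frac1n\sum_i d_i$. For the $k_e(N)$ indices $i$ with $e\in N_i$ we use
$k_e(S^i)\le n$. For all other $i$, the definition of $S^i$ gives
$k_e(S^i)\le d_i$. Hence, by concavity,
\begin{equation}\label{eq:edge}
  \frac1n\sum_{i=1}^nH_{k_e(S^i)}
  \le\frac{H_n}{n}\,k_e(N)+\frac1n\sum_{i=1}^nH_{d_i}
  \le\frac{H_n}{n}\,k_e(N)+H_d .
\end{equation}
The sum $\sum_i d_i$ counts the ordered pairs of players of whom exactly one
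uses $e$ in $O$. So $d=2l(n-l)/n$ with $l=k_e(O)$. Thus $d\le n/2$, and $d=0$ if
$e\notin E(O)$. Now multiply~\eqref{eq:edge} by $c_e$ and sum over all edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\lambda>0$, the function
\[
  f(k)=\frac{H_k}{H_n}+\lambda\Bigl(H_k-\frac{H_n}{n}\,k\Bigr)
\]
is concave. Clearly $f(n)=1$, and $\lambda$ was chosen to make $f(1)=1$. Hence
$f\ge1$ on $[1,n]$, and
\[
  \cost(N)\le\sum_{e\in E(N)}c_e\,f(k_e(N))
  =\frac{\Phi(N)}{H_n}
   +\lambda\Bigl(\Phi(N)-\frac{H_n}{n}\sum_{e\in E}c_e\,k_e(N)\Bigr).
\]
The first term on the right is at most $\cost(O)$, because
$\Phi(N)\le\Phi(O)\le H_n\,\cost(O)$. The second is at most
$\lambda H_{n/2}\,\cost(O)$ by Lemma~\ref{lem:average}. This proves the explicit
bound.

Finally, $N$ is an equilibrium and $\lambda=1-1/H_n+O(H_n/n)$, so
\[
  \PoS(n)\le1+\lambda H_{n/2}
  =H_{n/2}+\frac{H_n-H_{n/2}}{H_n}+O\Bigl(\frac{H_n^2}{n}\Bigr)
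  =H_{n/2}+O\Bigl(\frac1{\log n}\Bigr).\qedhere
\]
\end{proof}

\begin{remark}
Nothing is lost for small $n$ either. The explicit bound in~\cite{MMM} is
$\mu H_{(n+x)/2}$, where $x=\frac{n-H_n}{H_n-1}$ and
$\mu=\frac{n+x}{n+x-H_n}$. Since $n+x-H_n=xH_n$ and $\lambda=n/(xH_n)$,
concavity gives, for every $n\ge2$,
\[
  1+\lambda H_{n/2}=\mu\,\frac{xH_n+nH_{n/2}}{n+x}\le\mu H_y,
  \qquad\text{where } y=\frac{xn+n^2/2}{n+x}\le\frac{n+x}{2}.
\]
\end{remark}

\section{Conclusion}

The $H_{n/2}$ bound has a simple explanation. A player $j$ who may use the path
$N_i$ needs, in addition, only edges on which $O_i$ and $O_j$ disagree, and two
independent random players disagree on a given edge with probability at most
$1/2$. The graph enters the proof only through Lemma~\ref{lem:parity}. The bound
therefore holds for every fair cost-sharing game, with arbitrary sets of
resources as strategies, in which $N_i\cup(O_i\sd O_j)$ contains a strategy of
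player $j$ for all $i$ and $j$. It would be interesting to know whether symmetric
differences involving several equilibrium paths also give an elementary proof of
the stronger bound of~\cite{M26}.

\end{document}
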